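\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\MF}{\mathfrak M}
\newcommand{\W}{\mathcal W}
\newcommand{\bx}{\mathbf x^n}
\newcommand{\one}{\mathbf 1}

\title{Finite-sample calibration of Bayesian hypothesis testing\\ by mixture estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competing models can be compared by embedding them in a mixture and reporting the posterior distribution of the weights. We prove that, for given component densities, this posterior has frequentist validity at every sample size, without regularity conditions and whatever the distribution of the i.i.d.\ observations. For two models and a Beta $\mathcal B(a_0,a_0)$ prior, the posterior probability of a one-sided hypothesis on the weight, divided by its prior probability, is always a valid $p$-value if and only if $a_0\ge1$. For $a_0<1$ we give a sharp correction. The same argument shows that flat-prior upper limits on a Poisson signal never undercover, whatever the shapes of the signal and the known background. For $d+1$ models, the maximal log-likelihood ratio $\Lambda$ satisfies $\E e^{s\Lambda}\le(1-s)^{-d}$ for $0\le s<1$. This Wilks inequality gives highest posterior density regions with guaranteed coverage and squared Hellinger radius of order $d/n$, with no $\log n$ factor. Models with unknown parameters are treated through invariance or training samples, and an example shows that the guarantee can fail for their marginal posterior.
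\end{abstract}

\section{Introduction}

\subsection{An open problem}

The user of a Bayesian test wants to know how often it is confidently wrong. When all the models under comparison are misspecified, their posterior probabilities offer no such control. If two models are equally far from the truth, one of them typically receives a probability close to one, and sampling noise decides which (Berk, 1966; Yang and Zhu, 2018; Huggins and Miller, 2023).

Kamary, Mengersen, Robert and Rousseau (2014) proposed to fit instead the encompassing model
\begin{equation}\label{eq:mix}
f_\alpha=\alpha f_1+(1-\alpha)f_2,\qquad 0\le\alpha\le1,
\end{equation}
and to report the posterior distribution of $\alpha$; see also Robert (2022). A main argument for the proposal is that the spread of this posterior measures the uncertainty of the comparison. Their theorems show that it concentrates as $n\to\infty$, under regularity conditions and for data from the encompassing model. For calibration they rely on simulation from each model, and they mention, without recommending it, the use of a posterior tail area as a Bayesian $p$-value. Simulation from the models says nothing about data that come from neither. This leaves open whether the posterior on the weight can be trusted at a given sample size, whatever generated the data.

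\subsection{Existing calibration results}

General theory suggests that it cannot. Exact agreement between posterior and confidence statements essentially requires a location model (Lindley, 1958; Fraser, 2011). Otherwise the agreement is asymptotic (Welch and Peers, 1963; Kleijn, 2021), or it is obtained from a prior that depends on the model, the level and the sample size (M\"uller and Norets, 2016; Duanmu, Roy and Smith, 2023). Under misspecification, credible sets usually have the wrong coverage even in the limit (Kleijn and van der Vaart, 2012). One-sided inequalities are known when the data reduce to a single count. The binomial limits of Clopper and Pearson (1934) are posterior quantiles, and flat-prior upper limits are conservative for a Poisson count with known background (Helene, 1983; Zech, 1989). The model \eqref{eq:mix} has in general no one-dimensional sufficient statistic.

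Two recent results on means of non-negative variables give exact frequentist tests on $\alpha$. Ming, Shen and Wang (2026) bound the one-sided likelihood ratio, as conjectured by Wang and Zhao (2003), and Vlassis and Thomas (2026) validate the Bayesian bootstrap test of Gaffke (2005). Neither concerns the posterior distribution in \eqref{eq:mix}.

For $d+1$ components, the natural statistic is the maximal log-likelihood ratio $\Lambda$. The regret bound of Cover and Ordentlich (1996) gives $\PP(\Lambda>t)\le\binom{n+d}{d}e^{-t}$, which carries a $d\log n$ penalty of the kind responsible for the Jeffreys--Lindley paradox. Agrawal (2020) removed this penalty for the multinomial model, that is, for components with disjoint supports; see also Guo and Richardson (2021). Other finite-sample forms of Wilks' theorem need quantitative regularity conditions (Spokoiny, 2012). For arbitrary components, Compton et al.\ (2026) obtain the estimation rate $d/n$ in the well-specified case by entropy methods.

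\subsection{Our contribution}

We show that, for given components, the answer to the above question is positive. Let $\alpha^*$ be the weight that brings $f_\alpha$ closest to the true distribution in Kullback--Leibler divergence. Under the uniform prior, Theorem~\ref{th:two} reads
\[
\alpha^*\ge c\quad\Longrightarrow\quad \PP\big[\pi(\alpha>c\mid\bx)\le\gamma\big]\le\frac{\gamma}{1-c}
\]
for every $n$, every pair of densities and every distribution of the observations. The constant cannot be improved. For several models, Theorem~\ref{th:many} extends Agrawal's inequality, with the same constant, to every finite-dimensional convex model under arbitrary misspecification. It bounds the spread of the posterior at the same time.

Both proofs use the linearity of the mixture in its weights. In the first, the formula of Margulis (1974) and Russo (1981) writes the derivative of the rejection probability as a mixture of likelihoods of rejected samples. A property of each of the corresponding posteriors then becomes a property of the rejection probability itself. In the second, shrinking the weights towards a point, as in Blum and Kalai (1999), amounts to averaging over random subsamples. This compares $\Lambda$ with a split likelihood ratio of the kind used by Wasserman, Ramdas and Balakrishnan (2020).

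Section~\ref{sec:setting} defines the target of inference and gives a first example. Section~\ref{sec:main} states the theorems. Section~\ref{sec:ill} treats upper limits, improper priors and a counterexample, and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Mixture weights as targets of inference}\label{sec:setting}

\subsection{The encompassing model under misspecification}

Let $\W\subset\R^d$ be compact and convex with non-empty interior. Let $f_w(x)\ge0$ be affine in $w\in\W$ and measurable in $x$. The main case is $f_w=\sum_{j=1}^Kw_jf_j$ for given densities $f_1,\dots,f_K$, where $\W$ is the simplex and $d=K-1$. For $K=2$ we write $\alpha$ for $w_1$.

The sample $\bx=(x_1,\dots,x_n)$ is i.i.d.\ from a distribution $P$, which need not be related to the models. Our only standing assumption is that $f_w(x_1)>0$ almost surely for some $w$. The same then holds for every interior $w$, so the posterior is well defined. Regression with a random design is included by taking the $f_j$ to be conditional densities.

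Fix an interior point $w^\circ$ and put $Q(w)=\E\log\{f_w(x_1)/f_{w^\circ}(x_1)\}$. Maximising $Q$ is the same as minimising the Kullback--Leibler divergence from $P$, whenever that divergence is finite. The following fact is classical (Bell and Cover, 1980).

\begin{proposition}\label{prop:kkt}
The concave function $Q$ has a maximiser $w^*$ in $\W$. For any maximiser, $f^*=f_{w^*}$ is positive $P$-almost surely, and $g_w=f_w/f^*$ satisfies $\E g_w(x_1)\le1$ for all $w\in\W$.
\end{proposition}

Throughout, $w^*$ (or $\alpha^*$) is any maximiser. If $P$ is a mixture of the $f_j$, its weights are a maximiser. In general $w^*$ is the optimal prediction pool of Geweke and Amisano (2011) and the target of stacking (Yao et al., 2018). We measure the distance to it by
\[
H^2(w)=1-\E\sqrt{g_w(x_1)}\ \ge0,
\]
which equals $\frac12\int(\sqrt{f_w}-\sqrt{f^*})^2$ when $P$ has density $f^*$.

\subsection{A Normal example}

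Compare $\MF_1:\mathcal N(1,1)$ with $\MF_2:\mathcal N(-1,1)$ on data from $\mathcal N(0,1)$. By symmetry neither model is better, and $\alpha^*=1/2$. The log Bayes factor is $2\sum_ix_i$. With equal prior probabilities, the posterior probability of $\MF_1$ therefore exceeds $0.99$ with frequency $1-\Phi(\log 99/(2\sqrt n))$. This frequency is $0.41$ for $n=100$ and tends to $1/2$.

In the mixture with a uniform prior, Theorem~\ref{th:two} shows that $\pi(\alpha>1/2\mid\bx)$ exceeds $0.99$ with frequency at most $0.02$. The bound holds for all $n$, and for any other models and data for which $\alpha^*\le1/2$.

\section{Finite-sample calibration}\label{sec:main}

We consider in turn two given densities, several given densities, and one density against an arbitrary family.

\subsection{The case of two models}

Write $G(t)=\pi(\alpha>t)$ for the prior tail. We impose one condition, on the prior only.
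\begin{itemize}
\item[A] The prior has a positive density $\pi$ on $(0,1)$, and $G(t)/\{(1-t)\pi(t)\}$ is non-increasing.
\end{itemize}
For the Beta $\mathcal B(a_1,a_2)$ distribution this ratio equals
\[
\int_0^1\{1+v(1-t)/t\}^{a_1-1}(1-v)^{a_2-1}\dd v,
\]
so A holds exactly when $a_1\ge1$.

\begin{theorem}\label{th:two}
Assume A, and let $n\ge1$ and $c,\gamma\in(0,1)$. For all $f_1$, $f_2$ and $P$ such that $\alpha^*\ge c$,
\begin{equation}\label{eq:two}
\PP\left[\frac{\pi(\alpha>c\mid\bx)}{\pi(\alpha>c)}\le\gamma\right]\le\gamma .
\end{equation}
\end{theorem}

Exchanging the two models gives the corresponding statement for $\alpha^*\le c$. Both tails are therefore calibrated under $\mathcal B(a_0,a_0)$ when $a_0\ge1$.

Inverting the test gives the upper limit
\[
U=\sup\{c\in(0,1):\ \pi(\alpha>c\mid\bx)>\gamma\,\pi(\alpha>c)\}.
\]
By \eqref{eq:two}, $\PP(U<c)\le\gamma$ for all $c<\alpha^*$. Hence $\PP(U<\alpha^*)\le\gamma$ for every $\alpha^*\in[0,1]$, the endpoints included.

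The inequality is sharp. Take components with disjoint supports, $\alpha^*=c$ and the prior $\mathcal B(1,a_2)$. With probability $(1-c)^n$ no observation comes from $f_1$, and the ratio in \eqref{eq:two} is then exactly $(1-c)^n$. In this example the ratio tends to the exact binomial $p$-value as $a_2\to0$, so the theorem extends the Clopper--Pearson construction to overlapping and misspecified components. The division by the prior tail is needed, because the posterior is close to the prior when $f_1$ is close to $f_2$. The factor is $(1-c)^{a_2}$, which is near one when $c$ or $a_2$ is small.

Kamary et al.\ (2014) suggest the default value $a_0=1/2$, for which A fails. The next result gives the price of that choice. Let $z_\gamma$ be the upper $\gamma$-quantile of the Gamma$(a_0,1)$ distribution.

\begin{theorem}\label{th:default}
Let the prior be $\mathcal B(a_0,a_0)$ with $a_0<1$, and let $c,\gamma\in(0,1)$. For all $n$, $f_1$, $f_2$ and $P$ such that $\alpha^*\ge c$,
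\[
\PP\big[\pi(\alpha>c\mid\bx)\le\gamma\big]\le\frac{e^{-z_\gamma}}{1-c}.
\]
Conversely, for each $z>z_\gamma$ there are well-specified problems with $\alpha^*=c=z/n$ in which the lower limit of the left-hand side, as $n\to\infty$, is at least $e^{-z}$.
\end{theorem}

As $\gamma\to0$, $e^{-z_\gamma}/\gamma\sim\Gamma(a_0)z_\gamma^{1-a_0}\to\infty$. So \eqref{eq:two} fails for $a_0<1$, even up to a constant factor, and $a_0=1$ is the exact threshold. For $a_0=1/2$ and small $c$, a posterior tail area of $0.05$ has worst-case frequency $0.147$, and a tail area of $0.0144$ is needed for a test at the $5\%$ level.

Validity does not come from an overly diffuse posterior.

\begin{proposition}\label{prop:power}
Under the uniform prior, if $\alpha^*\le c<1$, then
\[
\E\,\pi(\alpha>c\mid\bx)\le\E\min\Big\{1,\prod_{i=1}^ng_c(x_i)\Big\}\le e^{-nH^2(c)} .
\]
\end{proposition}

In the well-specified case, the middle term is the smallest sum of error probabilities of any test between $f_{\alpha^*}$ and $f_c$. The last term is then at most $\exp\{-n(c-\alpha^*)^2\|f_1-f_2\|_1^2/8\}$.

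\subsection{The case of several models}

Let now $\pi$ be the uniform distribution on $\W$, and put
\[
\ell(w)=\sum_{i=1}^n\log g_w(x_i),\qquad \Lambda=\max_{w\in\W}\ell(w),\qquad D_\eta(w)=-\log\E g_w(x_1)^\eta .
\]
We have $\Lambda\ge0$, $D_\eta\ge0$ for $0<\eta\le1$, and $D_{1/2}\ge H^2$. One inequality controls both the likelihood ratio and the posterior.

\begin{theorem}\label{th:many}
For every $n$, every $P$, every $s\in[0,1)$ and every $\eta\in(0,1]$,
\begin{equation}\label{eq:master}
\E\left[e^{\eta s\Lambda}\int_\W e^{snD_\eta(w)}\,\pi(\dd w\mid\bx)\right]\le(1-s)^{-d}.
\end{equation}
In particular, $\E e^{s\Lambda}\le(1-s)^{-d}$.
\end{theorem}

Thus the exponential moments of $2\Lambda$ are at most those of a $\chi^2_{2d}$ variable, whereas the limit in regular cases is $\chi^2_d$. Doubling the degrees of freedom covers small samples, boundary values of $w^*$, singular or infinite Fisher information, and misspecification.

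For $t\ge d$, define
\[
R_t=\{w\in\W:\ \ell(w)\ge\Lambda-t\},\qquad \tau(t)=(et/d)^de^{-t}.
\]
The set $R_t$ is a convex highest posterior density region. It does not depend on the unknown $f^*$.

\begin{theorem}\label{th:regions}
For every $n$, every $P$ and every $t\ge d$, the following hold.
\begin{itemize}
\item[(i)] $\pi(R_t\mid\bx)\ge1-\tau(t)$ almost surely, and $\PP(w^*\in R_t)\ge1-\tau(t)$.
\item[(ii)] $\E\,\pi(nH^2(w)>t\mid\bx)\le\tau(t)$. With probability at least $1-e^{-t}$, every $w\in R_t$ satisfies $H^2(w)\le500\,t/n$.
\item[(iii)] Suppose that $\tau(t)\le1/2$ and that, for some $\sigma\in(0,1]$, $w^*+\sigma(w^*-w)\in\W$ for all $w\in\W$. With probability at least $1-\tau(t)$, every closed half-space $F$ containing $w^*$ satisfies
\[
\pi(F\mid\bx)\ge\frac14\Big(\frac{\sigma^2d}{55\,t}\Big)^de^{-t}.
\]
\end{itemize}
\end{theorem}

The credibility bound in (i) is a known property of log-concave densities (see Fradelizi, Madiman and Wang, 2016; Pereyra, 2017). What is new is that coverage obeys the same bound. Rejecting every hypothesis on the weights that misses $R_t$ has simultaneous level $\tau(t)$. This includes the hypotheses that a given model is true and that a given model is superfluous. By (ii), these tests have separation rate $\sqrt{t/n}$ in $H$.

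In the simplex, (iii) applies with $\sigma=\min_jw_j^*$ when this is positive. It shows that, for small $\gamma$, the probability that any true linear inequality on the weights receives posterior mass below $\gamma$ is at most $C\gamma\log^{2d}(1/\gamma)$. The constant $C$ depends only on $d$ and $\sigma$. Marginal tail areas therefore obey a version of Theorem~\ref{th:two}, up to logarithms of the level.

\subsection{Composite alternatives}

Finally, let $\MF_1=\{f_1\}$ and let $\MF_2=\{f_{2,\theta}\}$ be any jointly measurable family, parametric or not, with a proper prior on $\theta$. Let $\alpha$ be a priori independent of $\theta$, with any distribution on $(0,1]$. The next bound concerns the marginal posterior of $\alpha$.

\begin{theorem}\label{th:composite}
Suppose that $f_1(x_1)>0$ almost surely and that $\E\{f_{2,\theta}(x_1)/f_1(x_1)\}\le1$ for all $\theta$. Then, for every $n$ and every $c$ with $0<\pi(\alpha<c)<1$,
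\[
\E\,\frac{\pi(\alpha<c\mid\bx)}{\pi(\alpha\ge c\mid\bx)}\le\frac{\pi(\alpha<c)}{\pi(\alpha\ge c)} .
\]
\end{theorem}

The assumption says that no admixture from $\MF_2$ improves on $f_1$. It holds in particular when $\MF_1$ is true. By Markov's inequality, the data then multiply the odds of $\{\alpha<c\}$ by $1/\gamma$ or more with probability at most $\gamma$.

\section{Illustrations}\label{sec:ill}

The first example is the Poisson form of Theorem~\ref{th:two}. The next two bring models with unknown parameters within the scope of Section~\ref{sec:main}. The last shows what cannot be expected.

\begin{example}[Upper limits on a signal]
Searches in particle physics observe a Poisson process with intensity $b(x)+\lambda f(x)$. Here $b\ge0$ is a known integrable background, $f$ is a known probability density, and $\lambda\ge0$ is the signal strength. A standard summary is the posterior $(1-\gamma)$-quantile $U_\gamma$ of $\lambda$ under the flat prior. It is known to be conservative when $b$ is proportional to $f$, so that only the total count matters. We know of no earlier proof for several channels or for unbinned data.
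\end{example}

\begin{proposition}\label{prop:poisson}
For all $b$ and $f$, all $\lambda>0$ and all $\gamma\in(0,1)$,
\[
\PP_\lambda(U_\gamma\le\lambda)\le\gamma\,\PP_0(U_\gamma\le\lambda)\le\gamma .
\]
\end{proposition}

The Bayesian limit thus never undercovers. It also satisfies the stronger requirement, relative to the probability of exclusion when there is no signal, on which the $CL_s$ method is built (Read, 2002).

\begin{example}[A shared location parameter]
Kamary et al.\ (2014) compare location families $f_j(x-\theta)$, such as $\mathcal N(\theta,1)$ and $\mathcal N(\theta,2)$, under a flat prior on $\theta$. Divide the sample into blocks $(y_1,\dots,y_k)$ of a fixed size $k\ge2$, and integrate $\theta$ out within each block:
\[
m_j(y_1,\dots,y_k)=\int\prod_{i=1}^kf_j(y_i-\theta)\,\dd\theta .
\]
This is the density of $(y_2-y_1,\dots,y_k-y_1)$ under $\MF_j$, whatever $\theta$ is. The mixture $\alpha m_1+(1-\alpha)m_2$ for the blocks contains the two composite models at its endpoints, and Theorems~\ref{th:two}--\ref{th:regions} apply to it. For the Normal pair and $k=2$, the components are $\mathcal N(0,2)$ and $\mathcal N(0,4)$.
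\end{example}

\begin{example}[Training samples]
For general models, such as logit and probit regressions, let $f_j$ be the posterior predictive density of $\MF_j$ given an independent training sample. The priors may be improper on all parameters, provided the training posteriors are proper. Conditionally on the training sample the components are fixed, so the same theorems hold. The target $w^*$ is then the best combination of the fitted predictive distributions.
\end{example}

\begin{example}[A limit to marginal calibration]\label{ex:counter}
Let $f_1$, $f_3$ and $f_4$ have disjoint supports, let $f_2=(1-n^{-2})f_1+n^{-2}f_4$, and let $P$ have density $(f_1+f_3)/2$. In the mixture of $f_1,f_2,f_3$, the unique optimum is $w^*=(1/2,0,1/2)$. If $k$ observations come from $f_1$, the likelihood is proportional to $(w_1+w_2)^kw_3^{n-k}$, up to a factor that tends to one uniformly. For this limiting form and the uniform prior, $w_1+w_2$ concentrates at $1/2$, while $w_1/(w_1+w_2)$ stays uniform and independent of it. Hence $\pi(w_1\ge1/2\mid\bx)\to0$ in probability, although the prior probability is $1/4$.

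Some dependence on $\sigma$ is therefore needed in Theorem~\ref{th:regions}(iii). The example is also a comparison of $f_1$ with the family $\{\theta f_2+(1-\theta)f_3\}$, where $\theta$ is uniform and $\alpha\sim\mathcal B(1,2)$. So Theorem~\ref{th:two} does not extend to marginal posteriors with arbitrary unknown component parameters.
\end{example}

\section{Conclusion}\label{sec:conc}

For given components, the posterior on mixture weights comes with error guarantees that need no simulation, no asymptotics and no true model. Posterior probabilities of models have no such guarantee under misspecification. The results favour the uniform prior, since $a_0=1$ is the smallest value for which the two-model calibration holds. For smaller values, Theorem~\ref{th:default} supplies the correction.

Some questions remain. We have not calibrated the marginal posterior of $\alpha$ when both models have unknown parameters fitted on the same data, and Example~\ref{ex:counter} shows that this requires conditions on the models. The exponent $d$ in the bound on $\E e^{s\Lambda}$ cannot be reduced below $d/2$, but we do not know its best value. Nor do we know whether the logarithms in the marginal bound can be removed for a single fixed half-space. Finally, all the proofs use the independence of the observations.

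\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
\item Agrawal, R. (2020). Finite-sample concentration of the multinomial in relative entropy. \emph{IEEE Trans. Inform. Theory} 66.
\item Bell, R. and Cover, T. (1980). Competitive optimality of logarithmic investment. \emph{Math. Oper. Res.} 5.
\item Berk, R. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37.
\item Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. \emph{Machine Learning} 35.
\item Clopper, C. and Pearson, E. (1934). The use of confidence or fiducial limits illustrated in the case of the binomial. \emph{Biometrika} 26.
\item Compton, S., Lugosi, G., Mourtada, J., Qian, J. and Zhivotovskiy, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. Preprint.
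\item Cover, T. and Ordentlich, E. (1996). Universal portfolios with side information. \emph{IEEE Trans. Inform. Theory} 42.
\item Duanmu, H., Roy, D. and Smith, A. (2023). Existence of matching priors on compact spaces. \emph{Biometrika} 110; arXiv:2011.03655.
\item Fradelizi, M., Madiman, M. and Wang, L. (2016). Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}. Birkh\"auser.
\item Fraser, D. (2011). Is Bayes posterior just quick and dirty confidence? \emph{Statist. Sci.} 26.
\item Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14.
\item Geweke, J. and Amisano, G. (2011). Optimal prediction pools. \emph{J. Econometrics} 164.
\item Guo, F. and Richardson, T. (2021). Chernoff-type concentration of empirical probabilities in relative entropy. \emph{IEEE Trans. Inform. Theory} 67.
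\item Helene, O. (1983). Upper limit of peak area. \emph{Nucl. Instrum. Methods} 212.
\item Huggins, J. and Miller, J. (2023). Reproducible model selection using bagged posteriors. \emph{Bayesian Anal.} 18.
\item Kamary, K., Mengersen, K., Robert, C. and Rousseau, J. (2014). Testing hypotheses via a mixture estimation model. arXiv:1412.2044.
\item Kleijn, B. (2021). Frequentist validity of Bayesian limits. \emph{Ann. Statist.} 49; arXiv:1611.08444.
\item Kleijn, B. and van der Vaart, A. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.} 6.
\item Lindley, D. (1958). Fiducial distributions and Bayes' theorem. \emph{J. Roy. Statist. Soc. B} 20.
\item Margulis, G. (1974). Probabilistic characteristics of graphs with large connectivity. \emph{Problemy Peredachi Informatsii} 10.
\item Ming, J., Shen, Y. and Wang, R. (2026). Optimized combination of independent or simultaneous e-values. Preprint.
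\item M\"uller, U. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. \emph{J. Amer. Statist. Assoc.} 111.
\item Pereyra, M. (2017). Maximum-a-posteriori estimation with Bayesian confidence regions. \emph{SIAM J. Imaging Sci.} 10.
\item Read, A. (2002). Presentation of search results: the $CL_s$ technique. \emph{J. Phys. G} 28.
\item Robert, C. (2022). 50 shades of Bayesian testing of hypotheses. arXiv:2206.06659.
\item Russo, L. (1981). On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56.
\item Spokoiny, V. (2012). Parametric estimation. Finite sample theory. \emph{Ann. Statist.} 40.
\item Vlassis, N. and Thomas, P. (2026). An exact distribution-free test for means of nonnegative random variables. Preprint.
\item Wang, W. and Zhao, L. (2003). Nonparametric tests for the mean of a non-negative population. \emph{J. Statist. Plann. Inference} 110.
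\item Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117.
\item Welch, B. and Peers, H. (1963). On formulae for confidence points based on integrals of weighted likelihoods. \emph{J. Roy. Statist. Soc. B} 25.
\item Yang, Z. and Zhu, T. (2018). Bayesian selection of misspecified models is overconfident and may cause spurious posterior probabilities for phylogenetic trees. \emph{Proc. Natl. Acad. Sci. USA} 115.
\item Yao, Y., Vehtari, A., Simpson, D. and Gelman, A. (2018). Using stacking to average Bayesian predictive distributions. \emph{Bayesian Anal.} 13.
\item Zech, G. (1989). Upper limits in experiments with background or measurement errors. \emph{Nucl. Instrum. Methods A} 277.
\item Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34.
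\end{list}}

\section*{Appendix 1: Proofs of Sections 2 and 3}

\subsection*{Proof of Proposition \ref{prop:kkt}}

Since $w^\circ$ is interior, there is $\rho>0$ such that, for every $w\in\W$, we can write $w^\circ=\rho w+(1-\rho)w'$ with $w'\in\W$. Hence $f_w/f_{w^\circ}\le1/\rho$. By Fatou's lemma $Q$ is upper semicontinuous, so it attains its maximum. The maximum is finite because $Q(w^\circ)=0$, and so $f^*>0$ almost surely.

For $0<u\le1/2$, the variable $u^{-1}\log\{1+u(g_w(x_1)-1)\}$ has non-positive mean, by optimality of $w^*$. It is bounded below by $-2\log2$ and increases to $g_w(x_1)-1$ as $u\downarrow0$. Monotone convergence gives $\E g_w(x_1)\le1$. \qed

\subsection*{Proof of Theorem \ref{th:two}}

Put $\kappa=\gamma G(c)$. Let $\mathcal C$ be the set of non-negative integrable functions $u$ on $(0,1)$ such that
\[
\int_c^1u\le\kappa\int_0^1u,\qquad\text{or equivalently}\qquad(1-\kappa)\int_c^1u\le\kappa\int_0^cu .
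\]
Provided the result is integrable, $\mathcal C$ is stable under two operations. The first is mixing with non-negative weights, by Tonelli's theorem. The second is multiplication by a non-negative non-increasing function $\phi$, as one sees by comparing $\phi$ with $\phi(c)$ on each side of $c$.

\emph{The rejection region is a decreasing set.}
Let $Y_i=(f_1-f_2)(x_i)/f_c(x_i)$. These variables take values in $I=[y_0,1/c]$, where $y_0=-1/(1-c)$, and $f_t(x_i)/f_c(x_i)=1+(t-c)Y_i$. For a vector $y$ with entries in $I$, write
\[
L_y(t)=\prod_i\{1+(t-c)y_i\},
\]
which is positive on $(0,1)$. The event in \eqref{eq:two} is $\{Y\in A\}$, where $Y=(Y_1,\dots,Y_n)$ and
\[
A=\{y\in I^n:\ \pi L_y\in\mathcal C\}.
\]
The set $A$ is closed and symmetric in the coordinates. If $v\le v'$, the ratio $\{1+(t-c)v\}/\{1+(t-c)v'\}$ is non-increasing in $t$. So lowering a coordinate of a point of $A$ keeps it in $A$.

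\emph{Reduction to mean zero.}
The function $Q$ is concave with a maximiser $\alpha^*\ge c$, so $\E Y_1=Q'(c)\ge0$. Replace $Y_i$ by $y_0+\rho(Y_i-y_0)$, where $\rho=-y_0/(\E Y_1-y_0)\in(0,1]$. The new variables lie in $I$, have mean zero and are no larger than the old ones. The probability of $A$ does not decrease, so we may assume $\E Y_1=0$.

\emph{The derivative of the rejection probability.}
Define the polynomial
\[
\beta(t)=\E[\one_A(Y)L_Y(t)].
\]
Then $\beta(c)=\PP(Y\in A)$ and $\beta(0)\le\E L_Y(0)=1$. The function $\pi\beta$ is a mixture of elements of $\mathcal C$, so it belongs to $\mathcal C$. Write $Y'=(Y_1,\dots,Y_{n-1})$. By symmetry,
\[
-\beta'(t)=n\,\E[\omega(Y')L_{Y'}(t)],\qquad\text{where}\quad \omega(y')=-\E[Y_n\one_A(y',Y_n)] .
\]
Since $\E Y_n=0$ and $A$ is decreasing,
\[
\omega(y')=\E\big[Y_n\{\one_A(y',0)-\one_A(y',Y_n)\}\big]\ge0 .
\]
If $\omega(y')>0$, then $(y',v)\in A$ for some $v\in I$, and hence $(y',y_0)\in A$. As $1+(t-c)y_0=(1-t)/(1-c)$, this means that $t\mapsto(1-t)\pi(t)L_{y'}(t)$ belongs to $\mathcal C$. Multiplying by the non-increasing function in assumption A gives $GL_{y'}\in\mathcal C$. Therefore $-G\beta'\in\mathcal C$.

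\emph{Conclusion.}
Adding the two functions gives $-(G\beta)'=\pi\beta-G\beta'\in\mathcal C$. Since $G(1)=0$ and $G(0)=1$, the inequality that defines $\mathcal C$ becomes
\[
G(c)\beta(c)\le\kappa\beta(0)\le\gamma G(c).
\]
Thus $\beta(c)\le\gamma$. \qed

\subsection*{Proof of Theorem \ref{th:default}}

Write $a=a_0$, and let $p_{a_1,a_2}$ be the posterior probability of $\{\alpha>c\}$ under the prior $\mathcal B(a_1,a_2)$. Since $(1-t)^{a-1}$ is increasing, $p_{a,1}\le p_{a,a}$. Extend the likelihood $L$ by zero to $(1,\infty)$. It is then log-concave on $(0,\infty)$.

Choose $\lambda>0$ so that the probability measure $\nu(\dd t)\propto t^{a-1}e^{-\lambda t}\dd t$ gives mass $p_{a,1}$ to $(c,\infty)$. The posterior under $\mathcal B(a,1)$ has a log-concave density $u(t)\propto L(t)e^{\lambda t}$ with respect to $\nu$, and
\[
\int_0^c(u-1)\,\dd\nu=\int_c^\infty(u-1)\,\dd\nu=0 .
\]
The interval $\{u\ge1\}$ therefore meets both sides of $c$. Call its endpoints $t_1<c<t_2$. On $(0,c)$ we have $(t^{1-a}-t_1^{1-a})(u-1)\ge0$, and on $(c,\infty)$ we have $(t^{1-a}-t_2^{1-a})(u-1)\le0$. Integrating,
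\[
\int_0^ct^{1-a}u\,\dd\nu\ge\int_0^ct^{1-a}\dd\nu,\qquad
\int_c^\infty t^{1-a}u\,\dd\nu\le\int_c^\infty t^{1-a}\dd\nu .
\]
The measure $t^{1-a}u\,\dd\nu$ is proportional to the posterior under the uniform prior, and $t^{1-a}\dd\nu$ to an exponential distribution with rate $\lambda$. Hence $p_{1,1}\le e^{-\lambda c}$.

If $p_{a,a}\le\gamma$, then $\lambda c\ge z_\gamma$, and so $p_{1,1}\le e^{-z_\gamma}$. By Theorem~\ref{th:two} for the uniform prior, this has probability at most $e^{-z_\gamma}/(1-c)$.

For the converse, take disjoint supports and $\alpha^*=c=z/n$. The probability that no observation comes from $f_1$ tends to $e^{-z}$. On that event the posterior is $\mathcal B(a,a+n)$. Its mass above $z/n$ tends to the Gamma$(a,1)$ tail at $z$, which is less than $\gamma$. \qed

\subsection*{Proof of Proposition \ref{prop:power}}

Let $L(t)=\prod_ig_t(x_i)$, extended by zero beyond $1$, so that $L(\alpha^*)=1$. By log-concavity, $L(t+c-\alpha^*)\le L(c)L(t)$ for $t\ge\alpha^*$. Integrating over $t\ge\alpha^*$ gives $\pi(\alpha>c\mid\bx)\le L(c)$, which proves the first inequality. For the second, $\min\{1,L(c)\}\le L(c)^{1/2}$, and the mean of the right-hand side is $\{1-H^2(c)\}^n$. \qed

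\subsection*{Proof of Theorem \ref{th:many}}

For $S\subset\{1,\dots,n\}$, write
\[
L_S(w)=\prod_{i\in S}g_w(x_i),\qquad B_S=\int L_S\,\dd\pi,
\]
and omit the index when $S$ is the whole sample. Almost surely, all the $B_S$ are positive, and so are all the $L_S(w)$ for interior $w$. Let $\hat w$ maximise $L$. Since $L(\hat w)\ge1$, each $g_{\hat w}(x_i)$ is positive.

Let $S$ contain each index independently with probability $1-s$, independently of the data, and write $\E_S$ for the average over $S$. Since $g_w$ is affine in $w$, expanding the product gives
\[
L\big((1-s)w+s\hat w\big)=\E_S[L_S(w)L_{S^c}(\hat w)].
\]
The map $w\mapsto(1-s)w+s\hat w$ sends $\W$ into itself and has Jacobian $(1-s)^d$. Therefore
\begin{equation}\label{eq:shrink}
\E_S[B_SL_{S^c}(\hat w)]=\int L\big((1-s)w+s\hat w\big)\,\pi(\dd w)\le(1-s)^{-d}B .
\end{equation}
Now $\E_S\log L_{S^c}(\hat w)=s\Lambda$, so Jensen's inequality gives
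\begin{equation}\label{eq:split}
\E_S\log(B/B_S)\ge s\Lambda+d\log(1-s).
\end{equation}

For interior $w$, define
\[
Z_S(w)=\frac{B}{B_S}\,L_{S^c}(w)^{\eta-1}\,e^{|S^c|D_\eta(w)} ,
\]
where the normalisation by $D_\eta$ follows Zhang (2006). For each fixed $S$,
\[
\int Z_S(w)\,\pi(\dd w\mid\bx)=\int\frac{L_S(w)}{B_S}\,\Big\{L_{S^c}(w)^\eta e^{|S^c|D_\eta(w)}\Big\}\,\pi(\dd w).
\]
The factor in braces has mean one and is independent of $(x_i)_{i\in S}$, and $L_S/B_S$ integrates to one. Hence
\begin{equation}\label{eq:one}
\E\int\E_SZ_S(w)\,\pi(\dd w\mid\bx)=1 .
\end{equation}
On the other hand, Jensen's inequality, \eqref{eq:split} and $\ell(w)\le\Lambda$ give
\begin{align*}
\E_SZ_S(w)&\ge(1-s)^d\exp\{s\Lambda-(1-\eta)s\,\ell(w)+snD_\eta(w)\}\\
&\ge(1-s)^d\exp\{\eta s\Lambda+snD_\eta(w)\}.
\end{align*}
Inserting this in \eqref{eq:one} proves \eqref{eq:master}. The last claim follows by taking $\eta=1$, since $D_1\ge0$ by Proposition~\ref{prop:kkt}. \qed

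\subsection*{Proof of Theorem \ref{th:regions}}

We keep the notation of the previous proof. Note that $(1-s)^{-d}e^{-st}=\tau(t)$ for $s=1-d/t$.

\emph{Part (i).}
We have $w^*\in R_t$ exactly when $\Lambda\le t$. The coverage bound therefore follows from Theorem~\ref{th:many} and Markov's inequality. By log-concavity, $L(w)^{1-s}e^{s\Lambda}\le L((1-s)w+s\hat w)$. With \eqref{eq:shrink} this gives
\[
\int e^{s\{\Lambda-\ell(w)\}}\pi(\dd w\mid\bx)\le(1-s)^{-d},
\]
and Markov's inequality yields the credibility bound.

\emph{Part (ii).}
The first claim follows from \eqref{eq:master} with $\eta=1/2$, since $\Lambda\ge0$ and $H^2\le D_{1/2}$.

For the second, put $\phi(y)=(\sqrt{1+y}-1)^2$ and $\psi(y)=\min(y^2,|y|)$. Then $\psi/6\le\phi\le\psi$ on $[-1,\infty)$, and $\psi(2y-y')\le9\{\psi(y)+\psi(y')\}$. Moreover
\[
2H^2(w)=\E\phi(g_w-1)+(1-\E g_w),
\]
where both terms are non-negative. For $v,w\in\W$ and $m=(v+w)/2$, we have $g_v-1=2(g_m-1)-(g_w-1)$. It follows that
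\begin{equation}\label{eq:triangle}
H^2(v)\le54\{H^2(m)+H^2(w)\}.
\end{equation}
Let $V=\int e^{nH^2(w)/2}\pi(\dd w\mid\bx)$, so that $\E V\le2^d$ by \eqref{eq:master}. If $v\in R_t$, then $L(m)\ge\{L(v)L(w)\}^{1/2}\ge e^{-t/2}L(w)$. Changing variables from $w$ to $m$ gives
\[
\int e^{nH^2(m)/2}\pi(\dd w\mid\bx)\le2^de^{t/2}V .
\]
By \eqref{eq:triangle} and the Cauchy--Schwarz inequality, $e^{nH^2(v)/216}\le2^{d/2}e^{t/4}V$ for all $v\in R_t$. With probability at least $1-e^{-t}$ we have $V\le2^de^t$, and then
\[
nH^2(v)\le216\big(\tfrac32d\log2+\tfrac54t\big)\le500\,t .
\]

\emph{Part (iii).}
We work on the event $\{\Lambda\le t\}$. Let $w\in R_t$ and $h_i=g_w(x_i)-1$. The assumption on $\sigma$ gives $1-\sigma h_i\ge0$, so $-1<h_i\le1/\sigma$. On this range,
\[
2\log(1+h/2)-\log(1+h)=-\log\Big\{1-\frac{h^2}{(2+h)^2}\Big\}\ge\frac{\sigma^2h^2}{9}.
\]
Summed over the sample, the left-hand side equals $2\ell((w+w^*)/2)-\ell(w)\le\Lambda+t\le2t$. Hence $\sum_ih_i^2\le18t/\sigma^2$.

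We now use $\log(1+y)\ge y-y^2$, valid for $y\ge-1/2$, twice. With $y=h_i/2$ it gives $\sum_ih_i\le2\Lambda+\frac12\sum_ih_i^2$. With $y=-\delta h_i$, where $\delta=\sigma^2d/(20t)\le\sigma/2$, it then gives
\[
\ell\big(w^*-\delta(w-w^*)\big)\ge-\delta\Big(2\Lambda+\sum_ih_i^2\Big)\ge-\frac{20\,\delta t}{\sigma^2}=-d .
\]
By concavity, also $\ell(w^*+\delta(w-w^*))\ge\delta\ell(w)\ge-\delta t\ge-d$.

Both points $w^*\pm\delta(w-w^*)$ lie in $\W$, and at least one of them lies in $F$. So one of the two signs works for at least half the volume of $R_t$, and
\[
\int_FL\,\dd\pi\ge\tfrac12e^{-d}\delta^d\,\pi(R_t).
\]
By (i), $B\le2\int_{R_t}L\,\dd\pi\le2e^t\pi(R_t)$. Dividing, and using $20e<55$, completes the proof. \qed

\subsection*{Proof of Theorem \ref{th:composite}}

For $S\subset\{1,\dots,n\}$ and $\alpha\in(0,1]$, let
\[
B_S(\alpha)=\int\prod_{i\in S}\Big\{\alpha+(1-\alpha)\frac{f_{2,\theta}(x_i)}{f_1(x_i)}\Big\}\,\pi(\dd\theta),
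\]
and write $B(\alpha)$ when $S$ is the whole sample. These quantities are positive and almost surely finite. Each factor has mean at most one, so conditioning on $(x_i)_{i\in S}$ gives $\E\{B(\alpha)/B_S(\alpha)\}\le1$.

Let $\alpha<\alpha'$, and let $S$ contain each index independently with probability $(1-\alpha')/(1-\alpha)$. Expanding the product shows that $B(\alpha')=\E_SB_S(\alpha)$. By convexity of $u\mapsto1/u$,
\[
\E\frac{B(\alpha)}{B(\alpha')}\le\E_S\,\E\frac{B(\alpha)}{B_S(\alpha)}\le1 .
\]
The posterior odds divided by the prior odds equal
\[
\frac{\int B(\alpha)\,\pi(\dd\alpha\mid\alpha<c)}{\int B(\alpha')\,\pi(\dd\alpha'\mid\alpha'\ge c)}
\le\iint\frac{B(\alpha)}{B(\alpha')}\,\pi(\dd\alpha\mid\alpha<c)\,\pi(\dd\alpha'\mid\alpha'\ge c),
\]
again by convexity. Taking expectations gives the result. \qed

\section*{Appendix 2: Proof of Proposition \ref{prop:poisson}}

Fix $\lambda>0$. For a finite configuration $X$ of points, the density of $\PP_t$ with respect to $\PP_\lambda$ is
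\[
L_X(t)=e^{\lambda-t}\prod_{x\in X}\frac{b(x)+tf(x)}{b(x)+\lambda f(x)},\qquad t\ge0 .
\]
The event $A=\{U_\gamma\le\lambda\}$ consists of the configurations for which
\begin{equation}\label{eq:pois}
(1-\gamma)\int_\lambda^\infty L_X\le\gamma\int_0^\lambda L_X .
\end{equation}
Removing a point multiplies $L_X$ by a non-increasing function of $t$, and so preserves \eqref{eq:pois}.

Put $\beta(t)=\PP_t(A)$. Under $\PP_t$, the configuration is the union of the background process and a Poisson$(t)$ number of independent points with density $f$. Let $\beta_k$ be the probability of $A$ given $k$ such points. Then $\beta(t)=\sum_ke^{-t}t^k\beta_k/k!$, and
\[
-\beta'(t)=\sum_{k\ge0}e^{-t}\frac{t^k}{k!}(\beta_k-\beta_{k+1})=\E_t\,\omega(X)=\E_\lambda[\omega(X)L_X(t)] .
\]
Here $\omega(X)$ is the mean of $\one_A(X)-\one_A(X+\delta_y)$ over an additional point $y$ with density $f$. It is non-negative and vanishes outside $A$. In particular, $\beta$ is non-increasing.

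Integrating \eqref{eq:pois} over $A$ under $\PP_\lambda$ gives $(1-\gamma)\int_\lambda^\infty\beta\le\gamma\lambda$, so $\beta(t)\to0$ as $t\to\infty$. Integrating \eqref{eq:pois} against $\omega\,\dd\PP_\lambda$ then gives
\[
(1-\gamma)\beta(\lambda)\le\gamma\{\beta(0)-\beta(\lambda)\},
\]
that is, $\beta(\lambda)\le\gamma\beta(0)$. \qed

\end{document}
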